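# The Discriminant of the WZW Fusion Rings at All Levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the discriminant of the fusion ring of the WZW model for every simple Lie algebra and every level. The calculation rests on a duality in the distribution of the values of the roots over the alcove, which at level zero is Saito's self-duality of the ADE Coxeter polynomials. The formulas that Gepner conjectured for special levels are proved, with a correction for $G_2$, and the levels that he left open are all determined. The remaining fusion rings of quantum groups at roots of unity are treated as well.

---

A rational conformal field theory gives rise to a ring over the integers, its fusion ring. The discriminant of this ring detects the primes at which it degenerates, and measures how badly it does so. The WZW models are the natural place to ask for its value.

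This question was raised by Gepner [1]. He expressed the discriminant through the vacuum row of the modular matrix, and argued that its prime factors divide the common denominator of the conformal dimensions. The set of prime factors is now known in general, from the Cauchy theorem of Bruillard, Ng, Rowell and Wang [2], but that theorem does not give the exponents. For WZW models, ref. [1] conjectures the exponents at levels obeying a coprimality condition and leaves the other levels open. For $E_8$ these are 22 levels out of every 30.

Gepner's formulas were applied to products of quantum dimensions in ref. [3], and the fusion rings modulo a prime were studied recently in ref. [4]. We know of no general proof of the conjectured formulas, and of no general formula at the other levels. Here we settle both problems. The answer is Theorem (3) and the table that follows it.

Let $\phi_a$ be the primary fields. The eigenvalues of $\phi_a$ are $S_{ab}/S_{0b}$, and $S$ is unitary. So the discriminant, taken in absolute value, is the integer

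$$D=\big|\det {\rm Tr}(\phi_a\phi_b)\big|=\prod_b S_{0b}^{-2}.\tag{1}$$

Fix a simple Lie algebra of rank $n$, with Weyl group $W$, Coxeter number $h$ and dual Coxeter number $g$. Long roots have square length 2, and for a simply laced algebra all roots count as long. Let $M$ be the long root lattice, $P=M^*$ the weight lattice, and $R=|P/M|$. We call $k\ge0$ the level (it is the "central charge" of ref. [1]) and put $\kappa=k+g$.

Let $a_0,\dots,a_n$ be the dual Coxeter labels. The primary fields correspond to the shifted weights $\Lambda=\lambda+\rho$, whose affine Dynkin labels are positive integers with $\sum a_i\Lambda_i=\kappa$. Their number $N=N_k$ is given by

$$H(z)=\sum_{k\ge0}N_kz^k=\prod_{i=0}^n\frac1{y_{a_i}},\qquad y_a=1-z^a,\tag{2}$$

and we set $N_k=0$ for $k<0$. The Kac–Peterson formula [5] reads

$$S_{0\lambda}^2=\frac1{R\kappa^n}\prod_{\alpha}\Big(1-e^{2\pi i(\Lambda,\alpha)/\kappa}\Big),\tag{3}$$

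where $\alpha$ runs over all the roots, positive and negative.

We treat the long and the short roots separately. Fix one length, and put $\ell=2/(\alpha,\alpha)$, $K=\ell\kappa$ and $\zeta=e^{2\pi i/K}$. Then $\alpha^\vee=\ell\alpha$, and the exponential in eq. (3) is $\zeta^{(\Lambda,\alpha^\vee)}$. Define

$$c_j=\#\{(\Lambda,\alpha):\ \alpha\text{ has the given length},\ (\Lambda,\alpha^\vee)\equiv j \bmod K\},$$

$$\Pi(t)=\prod_{j\bmod K}(t-\zeta^j)^{c_j}.\tag{4}$$

Thus $D$ is $(R\kappa^n)^N$ divided by $\Pi(1)$ for each of the lengths.

Two examples show what to expect. For $SU(2)$ we have $c_j=2$ whenever $j\not\equiv0$, so $\Pi=\big((t^\kappa-1)/(t-1)\big)^2$. For $E_8$ at $k=0$, counting the roots by height gives

$$\Pi(t)=\Big(\frac{t^{30}-1}{t-1}\Big)^9\ \frac{t^2-1}{t^{15}-1}\ \frac{t^3-1}{t^{10}-1}\ \frac{t^5-1}{t^6-1}.$$

In both cases, complementary divisors of $K$ occur with opposite exponents. This is always so.

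**Theorem (1):** *For every algebra, root length and level there are integers $\epsilon(d,e)$, indexed by the factorizations $K=de$, such that*

$$c_j=\sum_{de=K,\ d|j}\epsilon(d,e),\qquad \epsilon(e,d)=-\epsilon(d,e).\tag{5}$$

*Equivalently,*

$$\Pi(t)=\prod_{de=K,\ d<e}\Big(\frac{t^e-1}{t^d-1}\Big)^{\epsilon(d,e)}.\tag{6}$$

To prove this, consider the finite group $X=P/\kappa M$. Since $M$ is even and $P=M^*$, the forms

$$b(x,y)=\frac{(x,y)}{\kappa}\bmod 1,\qquad q(x)=\frac{(x,x)}{2\kappa}\bmod 1$$

are well defined on $X$. Both are $W$-invariant, and $b$ is non-degenerate. A root $\alpha$ of the given length defines a homomorphism $f:X\to\mathbb Z/K$, by $f(x)=(x,\alpha^\vee)$. Writing $s$ for the reflection in $\alpha$, we have

$$sx=x-f(x)\alpha,\qquad b(x,\alpha)=f(x)/K,\qquad q(\alpha)=1/K.\tag{7}$$

We first count the free orbits with the sign character, a standard device (see e.g. refs. [6,7]). The stabilizer in $W$ of $x\in X$ is isomorphic to the stabilizer of a lift of $x$ in the affine Weyl group $W\ltimes\kappa M$. It is therefore generated by reflections, and it is trivial exactly on the orbits of the weights $\Lambda$. So $\sum_{wx=x}\det w$ equals 1 on these orbits and 0 elsewhere. Denoting by $X^w$ the subgroup fixed by $w$, we get

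$$c_j=\frac1{|W|}\sum_{w,\alpha}\det w\cdot\#\{x\in X^w:\ f(x)=j\}.$$

The image $f(X^w)$ is generated by a divisor $d(w,\alpha)$ of $K$. The number of solutions $x$ is $|X^w\cap\ker f|$ if this divisor divides $j$, and is zero otherwise. Hence the first part of eq. (5) holds with

$$\epsilon(d,K/d)=\frac1{|W|}\sum_{d(w,\alpha)=d}\det w\cdot|X^w\cap\ker f|.\tag{8}$$

These numbers are integers, by Möbius inversion of eq. (5).

Now apply the involution $(w,\alpha)\to(sw,\alpha)$ to eq. (8). It reverses $\det w$. It preserves $X^w\cap\ker f$, because $s$ is the identity on $\ker f$. So the antisymmetry follows once we show that

$$d(w,\alpha)\,d(sw,\alpha)=K.\tag{9}$$

Over a field, this is the familiar fact that multiplying an orthogonal map by a reflection changes the dimension of its fixed space by one.

Put $d=d(w,\alpha)$ and $e=K/d$. If $x\in X^w$ and $y\in X^{sw}$, then $wy=y-f(y)\alpha$, and so

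$$b(x,y)=b(wx,wy)=b(x,y)-f(x)f(y)/K.$$

Taking $f(x)=d$, we see that $e$ divides $f(y)$. Thus $e$ divides $d(sw,\alpha)$.

Conversely, $e\alpha$ is orthogonal to $X^w$, by eq. (7). As $b$ is non-degenerate, the orthogonal complement of $X^w$ is $(1-w)X$. Hence $wy=y-e\alpha$ for some $y$. The equation $q(wy)=q(y)$ gives $e^2\equiv ef(y)\bmod K$, that is, $f(y)\equiv e\bmod d$. By adding to $y$ an element of $X^w$ we can arrange that $f(y)=e$. Then $wy=sy$, so $y\in X^{sw}$, and $d(sw,\alpha)$ divides $e$. This proves eq. (9).

Finally, $\prod_{d|j}(t-\zeta^j)=t^e-1$, with $j$ taken modulo $K$. This gives eq. (6) and completes the proof.

For a simply laced algebra at $k=0$, the polynomial $\Pi$ is the Coxeter polynomial times $\big((t^h-1)/(t-1)\big)^n$. In that case Theorem (1) is the self-duality found by Saito [8].

Setting $t=1$ in eq. (6) yields

$$D=(R\kappa^n)^N\prod_{\rm lengths}\ \prod_{de=K,\ d<e}(d/e)^{\epsilon(d,e)}.\tag{10}$$

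Comparing degrees in eq. (6) yields a sum rule,

$$\sum_{de=K,\ d<e}(e-d)\,\epsilon(d,e)=\nu N,\tag{11}$$

where $\nu$ is the number of roots of the given length.

It remains to find the $\epsilon(d,e)$, which we do for all the levels at once. Put $\psi_d=\epsilon(d,K/d)$ if $d$ divides $K$, and $\psi_d=0$ otherwise. Set also $\epsilon(d,e)=0$ if $de$ is not of the form $\ell(k+g)$ with $k\geq 0$. Define

$$\Gamma_j(z)=\sum_{k\ge0}c_jz^k,\qquad \Psi_d(z)=\sum_{k\ge0}\psi_dz^k,\qquad\text{so that}\qquad \Gamma_j=\sum_{d|j}\Psi_d.\tag{12}$$

With $\ell_i=2/(\alpha_i,\alpha_i)$, let

$$\mu=\max_i\ a_i\min(\ell,\ell_i).$$

For the long roots this is the largest dual Coxeter label, and for the short roots it is the largest Coxeter label. The degree of a rational function will mean its order of growth at infinity.

**Theorem (2):** *Let $d'=d/\gcd(d,\ell)$.*

*(a) We have $\Psi_d=U_d\big/\prod_{i:\,d'|a_i}y_{a_i}$, where $U_d$ is a polynomial containing only powers $z^k$ with $d'\,|\,k+g$.*

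*(b) The degree of $\Psi_d$ is at most $\mu d/\ell-g$. For the exceptional algebras, $\Psi_d\sim(-1)^nz^{\mu d/\ell-g}$ at infinity.*

*(c) If both $d$ and $e$ exceed $\mu$, then $\epsilon(d,e)=0$.*

For the proof, we pass to the real affine roots $\beta=\alpha+m\delta$. The value of $\Lambda$ on the coroot $\beta^\vee$ is $(\Lambda,\alpha^\vee)+mK$. Hence, for $j\ge1$, the number $c_j$ counts the pairs $(\Lambda,\beta)$, with $\beta$ of the given length, for which this value is exactly $j$. Such a $\beta$ is positive. Write $\beta^\vee=\sum_{i\in J}v_i\alpha_i^\vee$ with all $v_i>0$. The labels $\Lambda_i$ with $i\notin J$ are unconstrained, and summing over them gives

$$z^g\,\Gamma_j=\sum_\beta\ \sum_{\sum_J v_i\Lambda_i=j}z^{\sum_Ja_i\Lambda_i}\prod_{i\notin J}\frac{z^{a_i}}{1-z^{a_i}}.\tag{13}$$

This is a finite sum. So $\Gamma_j/H$ is a polynomial, and by eq. (12) so is $\Psi_d/H$.

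Now $d$ divides $K$ only if $d'$ divides $\kappa$, so $z^g\Psi_d$ is a function of $z^{d'}$. Let $\xi$ be a root of unity, and consider the cyclic group generated by $\xi$ and the $d'$-th roots of unity. A generator of a quotient of a finite cyclic group lifts to a generator. So this group has a generator $\xi'=\omega\xi$ with $\omega^{d'}=1$.

The poles of $\Psi_d$ at $\xi$ and at $\xi'$ have the same order. This order is at most the number of $i$ with $\xi'^{\,a_i}=1$, which is the number of $i$ with $d'|a_i$ and $\xi^{a_i}=1$. This proves (a).

Next, $\beta^\vee=\ell\beta$ and $\alpha_i^\vee=\ell_i\alpha_i$, so $v_i$ is a positive integer and also a multiple of $\ell/\ell_i$. Therefore $a_i\le\mu v_i/\ell$, and each term in eq. (13) has degree at most $\mu j/\ell$. Equality requires every node of $J$ to attain the maximum that defines $\mu$.

For an exceptional algebra there is only one such node, and it has the given length. Then $\beta$ is the corresponding simple root, and its term behaves as $(-1)^nz^{\mu j/\ell}$. Together with eq. (12), this proves (b).

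Finally, let $e$ be large. By (a), $\Psi_e$ is a polynomial, and so by (b), $\epsilon(e,d)=0$ for all $d>\mu$. Now fix $d>\mu$. By antisymmetry, $\epsilon(d,e)=0$ for all large $e$, so $\Psi_d$ is a polynomial too. Applying (b) once more gives (c).

We can now state the main result. The superscripts $L$ and $S$ refer to the long and the short roots.

**Theorem (3):** *For every simple Lie algebra and every level $k\ge1$,*

$$D=(R\kappa^n)^N\ \prod_{d\le\mu^L}\Big(\frac{d^2}{\kappa}\Big)^{\psi^L_d}\ \prod_{d\le\mu^S}\Big(\frac{d^2}{\ell\kappa}\Big)^{\psi^S_d}.\tag{14}$$

*The last product is absent for the simply laced algebras. In it, $\ell=2$ for $B_n$, $C_n$ and $F_4$, and $\ell=3$ for $G_2$. The first exponent is*

$$\psi_1=\sum_i\,(N_k-N_{k-a_i}),\tag{15}$$

*summed over the affine nodes of the given length. For $2\le d\le\mu$, the exponent $\psi_d$ is the coefficient of $z^k$ in the function $\Psi_d$ of the table.*

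**Table.** The functions $\Psi_d$, with $y_a=1-z^a$. A superscript on a label denotes its multiplicity. We take $n\ge4$ for $D_n$, $n\ge3$ for $B_n$ and $n\ge2$ for $C_n$.

| Algebra | $R$ | $g$ | Labels $a_i$ | $\mu$ | $\Psi_2,\ \dots,\ \Psi_\mu$ |
|---|---|---|---|---|---|
| $A_n$ | $n+1$ | $n+1$ | $1^{n+1}$ | 1 | none |
| $D_n$ | 4 | $2n-2$ | $1^4,2^{n-3}$ | 2 | $-\dfrac1{y_2^{n-3}}$ |
| $E_6$ | 3 | 12 | $1^3,2^3,3$ | 3 | $-\dfrac1{y_2^3},\ -\dfrac1{y_3}$ |
| $E_7$ | 2 | 18 | $1^2,2^3,3^2,4$ | 4 | $-\dfrac1{y_2^3y_4},\ -\dfrac1{y_3^2},\ \dfrac{z^2}{y_4}$ |
| $E_8$ | 1 | 30 | $1,2^2,3^2,4^2,5,6$ | 6 | $-\dfrac1{y_2^2y_4^2y_6},\ -\dfrac1{y_3^2y_6},\ \dfrac{z^2}{y_4^2},\ -\dfrac{1+z^5}{y_5},\ 1-\dfrac{z^{12}}{y_6}$ |
| $B_n$ long | 4 | $2n-1$ | $1^2,2^{n-2}$ | 2 | $\dfrac z{y_2^{n-2}}$ |
| $B_n$ short | | | $1$ | 2 | $-\dfrac1{y_1y_2^{n-2}}$ |
| $C_n$ long | $2^n$ | $n+1$ | $1^2$ | 1 | none |
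| $C_n$ short | | | $1^{n-1}$ | 2 | $-\dfrac1{y_1^{n-1}}$ |
| $F_4$ long | 4 | 9 | $1,2,3$ | 3 | $\dfrac z{y_2^2},\ -\dfrac{z^3}{y_3}$ |
| $F_4$ short | | | $2,1$ | 4 | $-\dfrac1{y_1y_2^2},\ -\dfrac1{y_3},\ -\dfrac z{y_2}$ |
| $G_2$ long | 3 | 4 | $1,2$ | 2 | $-\dfrac{z^2}{y_2}$ |
| $G_2$ short | | | $1$ | 3 | $-\dfrac1{y_2},\ -\dfrac1{y_1}$ |

By Theorem (2c), only $d\le\mu$ contributes to eq. (10). A divisor $d\le\mu$ with $d>K/d$ requires $K\le\mu(\mu-1)$, which happens only for $E_8$ at $k=0$. A divisor with $d=K/d$ contributes the factor 1. So eq. (14) follows from eq. (10).

For $j=1$, the coroot in eq. (13) is simple, with $\Lambda_i=1$. For $j=2$, it is either simple with $\Lambda_i=2$, or the sum of two adjacent simple coroots with both labels equal to 1. Thus

$$\Psi_1=H\sum_iy_{a_i},\qquad \Psi_2=H\Big(\sum_{\langle i\,i'\rangle}y_{a_i}y_{a_{i'}}-\sum_iy_{a_i}^2\Big).\tag{16}$$

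Here $i$ runs over the nodes of the given length. For the long roots, the pairs $\langle i\,i'\rangle$ are the links of the affine diagram with at least one long end. For the short roots they are the links with two short ends. (The second formula excludes $A_1$, where it is not needed.) The first formula is eq. (15).

We derive the table first for the simply laced algebras. For $D_n$, eq. (16) gives $\Psi_2=-H(2y_1-y_2)^2=-Hy_1^4$, as listed.

For an exceptional algebra, Theorem (2) fixes the leading coefficient of $U_d$ and its degree, which is

$$\mu d/\ell-g+\sum_{d'|a_i}a_i.$$

This degree is 0 for $d=2,3$ in $E_6$, $E_7$ and $E_8$. It is 2 for $d=4$ in $E_7$ and $E_8$, where only the powers $k\equiv2\bmod 4$ are allowed. In all these cases $U_d$ is a monomial, and so it is determined.

For $E_8$ there remain $U_5=u-z^5$ and $U_6=u'+u''z^6-z^{12}$. The sum rule (11) at $k=0$ reads $9\cdot29-13-7+u=240$, so $u=-1$. Antisymmetry gives $u'=\epsilon(6,5)=-u=1$ and $u'+u''=\epsilon(6,6)=0$.

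We come to the non simply laced algebras. Eq. (16) gives directly:

- for the long roots of $B_n$, $\Psi_2=-H(y_2-y_1)(y_2-2y_1)=Hzy_1^3$;
- for the short roots of $B_n$ and of $C_n$, $\Psi_2=-Hy_1^2$;
- for the short roots of $F_4$, $\Psi_2=-H(y_1^2-y_1y_2+y_2^2)=-Hy_1y_3$.

For the long roots of $F_4$, Theorem (2) gives $U_2=z$ and $U_3=u-z^3$, with $u=\epsilon(3,3)=0$. For its short roots it gives $U_3=-1$ and $U_4=uz+z^3$. The sum rule at $k=1$, where $K=20$ and $N=2$, reads $3\cdot19-8+u=48$, so here $u=-1$.

For the long roots of $G_2$ we get $U_2=u-z^2$, with $u=\epsilon(2,2)=0$. For its short roots we get $U_2=-1$. The coroot of a positive short root which is not simple involves a long node, with $v_i\ge3$, and so has height at least 4. Hence $\Gamma_3=Hy_1z^2$, and $\Psi_3=\Gamma_3-\Gamma_1=-Hy_1y_2$. This completes the table, and with it the proof of Theorem (3).

We now compare with the conjectures of ref. [1]. For a simply laced algebra, eq. (14) becomes

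$$D=R^N\kappa^{\,r}\prod_{d=2}^{\mu}\Big(\frac{d^2}{\kappa}\Big)^{\psi_d},\qquad r=nN-\psi_1.\tag{17}$$

By eq. (15), $r$ is the sum over the primary fields of the number of non-zero affine Dynkin labels of $\lambda$, minus one. This is the adjoint tadpole of Urichuk and Walton [9].

Suppose that $k$, or equivalently $\kappa$, is prime to all the labels. Then the last product is trivial, and the sum rule gives $(\kappa-1)\psi_1=nhN$. Hence

$$D=R^N\kappa^r,\qquad r=nN\,\frac{k-1}{k+h-1}.\tag{18}$$

This is Conjecture (2b) of ref. [1], with its coefficient $r_0$ equal to the rank. At these levels $N=R\prod_i(k+m_i)/(1+m_i)$, where the $m_i$ are the exponents. That formula, which is the simply laced case of Conjecture (1) of ref. [1], is a known result [6,10]. At the other levels the last product in eq. (17) is the missing correction. For $D_n$ at $k=2s$, for instance, it is $(\kappa/4)^{\binom{s+n-4}{n-4}}$.

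For $C_n$, eq. (14) gives $D=2^m\kappa^r$. The generating functions of $m$ and $r$ are $z(n+1-z)H$ and $z(n-1+z)H$, so that

$$m=(k+n)\binom{k+n-2}{n-1},\qquad r=(k+n-2)\binom{k+n-2}{n-1}.\tag{19}$$

For $B_n$, we again have $D=2^m\kappa^r$ at every level. The generating functions are $(3z-z^2)H+2\Psi_2^L$ and $(z+(n-1)z^2)H-\Psi_2^L$. Taking even parts, with $H=(1+z)^3/y_2^{n+1}$, we find for $k=2s$

$$m=8\binom{s+n-1}{n},\qquad r=(4s+n-2)\binom{s+n-2}{n-1}.\tag{20}$$

For $F_4$ with $\kappa$ prime to 6, expanding the generating functions gives $N=(k+2)(k+4)^2(k+8)/288$ and $\psi_2^S=-(k+2)(k+4)/8$. The sum rules then give $\psi_1^L=(k+2)(k+4)^2/12$ and $\psi_1^S=(k+2)(k+4)(k+5)/24$. So $D=2^m\kappa^r$, with

$$m=\frac{(k-2)(k+2)(k+4)(k+8)}{144},\qquad r=\frac{(k+1)(k+2)^2(k+4)}{72}.\tag{21}$$

Eqs. (19)–(21) are the formulas conjectured in ref. [1].

For $G_2$ we have $N=\lfloor(k+2)^2/4\rfloor$, and eq. (14) gives

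$$D=\begin{cases}3^{(k-1)(k+3)/4}\,(k+4)^{(k^2+1)/2},&k\text{ odd},\\[2pt] 2^{-4}\,3^{k(k+2)/4}\,(k+4)^{(k^2+4)/2},&k\text{ even}.\end{cases}\tag{22}$$

For odd $k$, the expression printed in ref. [1] is the square of this one. At $k=1$ the ring is $\mathbb Z[x]/(x^2-x-1)$, whose discriminant is 5, in agreement with eq. (22).

The same method covers the fusion rings of quantum groups at roots of unity that are not WZW rings [11,12]. These arise for a non simply laced algebra and an integer $\kappa>h$ prime to the ratio $\ell$ of the square lengths of the roots. Let $Q$ be the root lattice. The ring has as a basis the characters $\chi_\lambda$ with $\lambda+\rho$ inside the fundamental alcove of $W\ltimes\kappa Q$. The other characters are reduced to these by the signed action of that group. We define $D$ by the determinant in eq. (1), and again denote the number of basis elements by $N$.

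**Theorem (4):** *For these rings,*

$$D=|P/Q|^N\,\kappa^{\,nN(\kappa-h-1)/(\kappa-1)},\tag{23}$$

*except when $\kappa$ is divisible by $p$, where $p=2$ for $G_2$ and $p=3$ for $F_4$. In those two cases,*

$$D=\kappa^{\,nN-\psi}\Big(\frac{\kappa}{p^2}\Big)^2,\qquad \psi=\frac{nhN+2(\kappa/p-p)}{\kappa-1}.\tag{24}$$

To see this, multiply by the Weyl denominator. This identifies the complexified ring with the anti-invariant functions on $P/\kappa Q$. The dual group is $X=P^\vee/\kappa M$, where $P^\vee$ is the coweight lattice, and the Fourier transform is unitary. So eqs. (1) and (3) still hold, with $R$ replaced by $|P/Q|$. The weights $\Lambda$ are replaced by the coweights $x$ whose affine labels are positive and obey $\sum g_ix_i=\kappa$, the $g_i$ being the Coxeter labels.

Count all the roots together, with $K=\kappa$ and $f(x)=(x,\alpha)\bmod\kappa$. The derivation of eq. (8) is valid for every $\kappa\geq h$, coprime or not. So is the proof of Theorem (2a,b), using affine roots in place of coroots, and with $(a_i,g,\ell,\mu)$ replaced by $(g_i,h,1,\max g_i)$. A number $d>\mu$ divides no label, so $\Psi_d$ is a polynomial and part (c) follows directly.

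Now let $\kappa$ be prime to $\ell$. Then $X$ is the product of $M/\kappa M$ and a group of order at most 2, on which $W$ acts trivially and $f$ vanishes. The form $b$ is non-degenerate on $M/\kappa M$, since the determinant of $M$ is a power of $\ell$. The proof of eq. (9) applies with $\alpha^\vee$ in place of $\alpha$. The only change is that the last two formulas of eq. (7) acquire the factor $2/(\alpha,\alpha)$, which is a unit modulo $\kappa$.

Thus eqs. (10) and (11) hold, with $\nu=nh$. The only divisors $d\le\mu$ that can occur are $1$ and, for $G_2$ and $F_4$, $p$. Theorem (2) gives $\Psi_p=(u-z^p)/y_p$, where $u=c_p-c_1$ at $\kappa=h$. Counting the roots by height modulo $h$, we have $c_1=n+1$ and $c_p=n$, so $u=-1$. Hence $\psi_p=-2$ for all multiples $\kappa>h$ of $p$. The sum rule now determines $\psi_1$, and eqs. (23) and (24) follow.

The discriminant is thus known for all the WZW models and all the quantum group fusion rings. Theorem (1) and the table contain more than this, since they give the whole distribution of the values of the roots over the alcove, while $D$ uses only $\Pi(1)$. They should therefore be useful for other alcove averages, such as those studied at coprime levels by Thiel and Williams [13]. A finer question, which we have not answered, is to find the elementary divisors of the trace form, whose product is $D$.

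## Appendix

**A sample calculation for $E_8$.**

We work out by hand three levels that are not covered by the conjectures of ref. [1]. For $k=0,\dots,12$, eq. (2) gives

$$N_k=1,\ 1,\ 3,\ 5,\ 10,\ 15,\ 27,\ 39,\ 63,\ 90,\ 135,\ 187,\ 270,$$

and eq. (15) reads

$$\psi_1=9N_k-N_{k-1}-2N_{k-2}-2N_{k-3}-2N_{k-4}-N_{k-5}-N_{k-6}.$$

At $k=2$ we have $\kappa=32$, $\psi_1=24$, $\psi_2=-2$ and $\psi_4=1$. So $D=32^0\cdot8^2\cdot2^{-1}=32$. This theory has the fusion rules of $SU(2)_2$, for which ref. [1] finds 32.

At $k=3$ we have $\kappa=33$, $\psi_1=38$ and $\psi_3=-2$. So $D=33^2(11/3)^2=11^4$. This theory has the fusion rules of the integer spin part of $SU(2)_9$, for which ref. [1] finds $11^4$.

At $k=12$ we have $\kappa=42$, $\psi_1=1601$, $\psi_2=-39$, $\psi_3=-9$ and $\psi_6=-1$. The sum rule (11), which was used for $E_8$ only at $k=0$, provides a check:

$$1601\cdot41-39\cdot19-9\cdot11-1=64800=240\cdot270.$$

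The discriminant is

$$D=42^{559}\Big(\frac{42}4\Big)^{39}\Big(\frac{42}9\Big)^{9}\,\frac{42}{36}=2^{528}\,3^{588}\,7^{608}.$$
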